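# Exact Law of Supersensitivity to Small Noisy Signals in On-Off Intermittent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Near the onset of on-off intermittency, a map responds strongly to a very small signal, even one buried in noise. The known response law rests on a diffusion approximation and a fitted cutoff. This letter proves the small-noise response law for the map itself, with random or chaotic driving, throughout the critical window. Its dependence on the signal-to-noise ratio $R$ differs from the accepted hyperbolic tangent, which is recovered in the limit of weak driving. For every admissible drive, the response factor is at least $\mathrm{erf}(R/\sqrt2)$. The frequency response and the decay exponent of the bit error probability are also obtained exactly.

PACS number(s): 05.45.-a, 05.40.-a

---

When an invariant subspace with chaotic or random internal motion is marginally stable, nearby orbits alternate between long quiet phases and short bursts [1]. Ginzburg and Pustovoit found that this regime greatly amplifies small inputs [2]. Zhou and Lai [3] argued that in symmetric maps the amplification survives additive noise. For a signal $p$ in noise of strength $\sigma$, they obtained the mean output

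$$\langle y\rangle\approx\frac{\tau}{\ln(\tau/p)}\tanh\frac{\pi R}{\sqrt D},\qquad R=p/\sigma, \tag{1}$$

where $D$ is the diffusion constant of $\ln|y|$. Their derivation replaces the map by a Fokker-Planck equation and the nonlinearity by a fitted cutoff $\tau$. Hu and Zhou obtained the same law for flows by the same approximations [4].

The closest rigorous results assume independent multipliers. Collin, Giacomin, Greenblatt and Hu proved a sharp inverse-logarithmic expansion for a critical random Möbius map of the positive half-line [5], where the orbit has no sign to choose. The infinite invariant measure of the critical affine recursion is also well studied [6], but that recursion has no saturation.

This letter treats saturation, noise of both signs, correlated driving and time-dependent signals together. We prove a scaling limit for the whole output process, Eq. (21). It yields the law that replaces Eq. (1), namely Eq. (24), and the bit error exponent, Eq. (27). The proof determines in turn the magnitude of the orbit, the output carried by its bursts, and their signs.

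We study the map

$$y_k=a\,x_k f(y_{k-1})+p_k+\sigma g_k, \tag{2}$$

where the $g_k$ are independent standard Gaussians, independent of the drive and of $y_0$. The drive $x_k>0$ is stationary and bounded, with $E x_k^{-c}<\infty$ for some $c>0$. Throughout, $c$ and $C$ denote positive constants. Put

$$\ln a_c=-E\ln x_k,\qquad \xi_k=\ln(a_cx_k),\qquad \lambda=\ln(a/a_c),\qquad S_k=\sum_{i=1}^k(\xi_i+\lambda).$$

We assume that $\xi_k$ is a fixed function of $(\omega_{k+j})_{j\in\mathbb Z}$, where $\omega$ is stationary and exponentially $\beta$-mixing. This means that a past and a future separated by $l$ steps are independent up to $Ce^{-cl}$ in total variation. We also assume

$$E\big|\xi_0-E(\xi_0\mid\omega_{-l},\dots,\omega_l)\big|\le Ce^{-cl},\qquad D=\sum_{k\in\mathbb Z}E\,\xi_0\xi_k>0. \tag{3}$$

Provided $D>0$, independent drives qualify. So do Hölder observables $\xi$ of nonuniformly expanding maps with an aperiodic Young tower and exponential return tails, such as mixing Collet-Eckmann logistic maps. Section 2 of Ref. [7] represents these observables as functions of a Markov chain, with exponential bounds on its coupling time and on the dependence on distant coordinates.

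The function $f$ is odd and bounded. For some $M>a_c\sup x\,\sup|f|$ we require

$$f(y)=ye^{-h(y)},\qquad 0\le h(y)\le Cy\qquad(0<y\le M), \tag{4}$$

with $h$ continuous. We set $h=0$ elsewhere. Finally, one of the following is assumed.

- **Case I.** The $x_k$ are independent of one another and of $y_0$. Their density has bounded variation and is bounded below on some interval $(0,x_*)$.
- **Case II.** On $(0,M]$, $f$ is nondecreasing and $h(y')-h(y)\ge c(y'-y)^2$ for $y'\ge y$.

Case I contains the non-monotone system I of Ref. [3], with $f$ held constant beyond $|y|=5$, a region reached only by a noise kick of order one. Case II contains $f=\sin$ when $a_c\sup x<\pi/2$, as holds for the values reported there for system II.

We first record three properties of the drive. Let $n$ be large, let $|\lambda|\le Cn^{-1/2}$, and consider times up to $Tn$ with $T$ fixed. Put $\Lambda=\lceil\ln^2n\rceil$. A quantity is *negligible* if it is $O(n^{-q})$ for every $q$. Events of negligible probability will be discarded. They do not affect our expectations, since $y_k$ has bounded moments. In particular, we may assume $|\xi_k+\lambda|\le\Lambda$.

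The first property is a *restart rule*. Replace $\xi_k$ by $E(\xi_k\mid\omega_{k-\Lambda},\dots,\omega_{k+\Lambda})$. By Eq. (3), this changes $S$ negligibly. Stop the new sequence at a stopping time bounded by a power of $n$, and then *pause* for $3\Lambda$ steps. What follows the pause is an independent copy of the sequence, up to a negligible error in total variation. To see this, sum the mixing bound over the possible values of the stopping time. The rule may be applied polynomially many times, and $S$ moves by $O(\Lambda^2)$ in each pause.

Second, covariances between products of the $\xi_k$ over two separated groups of indices decay exponentially in the separation. By the moment inequality of Doukhan and Louhichi [8], this implies $E|\xi_1+\dots+\xi_m|^q\le C_qm^{q/2}$ for all even $q$. Let $w(t)=S_{nt}/\sqrt{Dn}$, interpolated linearly. By Kolmogorov's criterion, its Hölder norm $\|w\|$ of exponent $1/3$ has bounded moments of all orders.

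Third, for some $\gamma\in(0,1/10)$ there is a coupling with

$$P\Big(\sup_{t\le T}|w(t)-W(t)|>n^{-\gamma}\Big)\le Cn^{-\gamma}, \tag{5}$$

where $W$ is Brownian motion with unit variance and drift $\lambda\sqrt{n/D}$. To obtain it, cut time into blocks of length $m\approx n^{3/4}$ separated by pauses. The centered block sums may be taken independent, with variance $Dm+O(1)$ and fourth moment $O(m^2)$. Their Skorokhod embedding times deviate from the rescaled block endpoints by $O(n^{-1/8})$ in $L^2$, uniformly by Doob's inequality. The Hölder bounds for $w$ and $W$ then give Eq. (5).

We now let $\sigma\to0$ with

$$L=\ln(1/\sigma),\qquad n=L^2/D,\qquad \lambda L/D\to b\in\mathbb R,\qquad p_k=\sigma R(k/n). \tag{6}$$

The signal $R(t)$ is bounded and piecewise continuous, and $b$ is the position in the critical window. Assume $|y_0|\le M$, and write $B_k=R(k/n)+g_k$ and $\zeta_k=\ln|y_k/\sigma|$.

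Consider first the magnitude of the orbit. We may assume $|B_k|\le\Lambda$, and hence $|y_k|\le M$. We may also assume

$$\Big|y_i+\sigma\sum_{k=i+1}^jB_ke^{S_i-S_k}\Big|\ge\sigma e^{-\Lambda}\qquad(1\le i\le j\le Tn), \tag{7}$$

because the expression is $\sigma g_i$ plus a term independent of $g_i$.

Divide time into *lower phases*, which last until $\zeta>L/3$, and *upper phases*, which last until $\zeta<L/6$. Write

$$m_{ij}=\min_{i\le k\le j}S_k,\qquad r_{ij}=\max_{i\le k\le j}S_k-S_i.$$

While $\zeta\le L/3$ we have $f(y)=y+O(\sigma^{4/3})$, so

$$y_je^{-S_j}=y_ie^{-S_i}+\sigma\sum_{k=i+1}^jB_ke^{-S_k}+O(n\sigma^{4/3}e^{-m_{ij}}). \tag{8}$$

It follows that, in a lower phase,

$$\zeta_j=S_j+\max(\zeta_i-S_i,\,-m_{ij})+O(\Lambda). \tag{9}$$

The upper bound is immediate from Eq. (8). The lower bound with $-m_{ij}$ follows by starting Eq. (8) at the minimum of $S$ and using Eq. (7). The other lower bound is needed only if $\zeta_i-S_i>\Lambda-m_{ij}$, and then the first term of Eq. (8) dominates.

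In an upper phase, the input has relative size $O(\sigma^{1/7})$. The sign is therefore constant, and $v_k=|y_k|$ obeys the *free map* $v_k=ax_kf(v_{k-1})$ with a negligible relative error at each step. Any such sequence satisfies

$$\sum_{k=i}^{j-1}h(v_k)=(\ln v_i+r_{ij})^++O(\Lambda). \tag{10}$$

Indeed, the sum is nondecreasing in $j$ and equals $\ln v_i+S_j-S_i-\ln v_j+o(1)$. The lower bound follows from $v\le M$. For the upper bound, stop at the last time with $v_k\ge e^{-\Lambda}$. Later terms are negligible by Eq. (4).

By Eq. (9), each complete lower phase after the first requires $S$ to rise by $L/7$. The number $\nu$ of phases is thus at most $C(1+\|w\|^3)$. Joining the phases gives

$$\zeta_k=\zeta_0^++S_k+G_k-K_k+O(\nu\Lambda),\qquad K_k=\sum_{j<k}h(|y_j|).$$

Here $G$ is nondecreasing and grows only where $\zeta=O(\Lambda)$, while $K$ grows negligibly unless $\zeta\ge L-\Lambda$. Equations (9) and (10) bound the increments of both by $\nu$ times the oscillation of $S$, plus $O(\nu\Lambda)$. Hence $K_{Tn}/L$ has bounded second moment, and $(\zeta,G,K)_{nt}/L$ is tight with continuous limits. Every limit solves

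$$Z=Z(0)+W+\ell^0-\ell^1,\qquad 0\le Z\le1, \tag{11}$$

where $W$ has drift $b$ and $\ell^z$ increases only when $Z=z$. This Skorokhod problem has a unique solution for each continuous $W$ [9]. Thus $Z$ is Brownian motion reflected in $[0,1]$.

Next we relate the output to $K$. We show that there is a constant $\kappa\in(0,\infty)$, depending only on $f$ and the drive, such that

$$E\max_{j\le Tn}\Big|\sum_{k<j}\big[y_k-\kappa\,\mathrm{sgn}(y_k)\,h(|y_k|)\big]\Big|=o(L). \tag{12}$$

Lower phases contribute negligibly, so only upper phases matter.

In case I, let $\mathcal P$ be the transition kernel of the free map. Jensen's inequality gives $E(a_cx)>1$. Hence there is $v_*>0$ such that, for $a$ near $a_c$,

$$E(v_{k+1}-v_k\mid v_k)\ge cv_k-C\,\mathbf 1\{v_k\ge v_*\}.$$

For $v\ge v_*$ we also have $\mathcal P(v,\cdot)\ge c\mu$, with $\mu$ uniform on a fixed small interval. Split off this component [10], and let $\tau^*$ be the first time at which the state is drawn from $\mu$. The mean number of visits to $[v_*,M]$ before $\tau^*$ is at most $1/c$. Summing the drift inequality therefore gives $\sup_vE_v\sum_{k<\tau^*}v_k\le C$. By the Markov property, the second moment of this sum is at most $2C^2$. Define

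$$\kappa_\lambda=\frac{E_\mu\sum_{k<\tau^*}v_k}{E_\mu\sum_{k<\tau^*}h(v_k)}. \tag{13}$$

At $\lambda=0$ we have $\sup S=\infty$, so $\sum h(v_k)=\infty$ almost surely. This forces $\tau^*<\infty$ and makes the denominator positive. The kernel is continuous in $\lambda$ in total variation, uniformly in $v$. With the second moment bound, this gives $\kappa_\lambda\to\kappa_0=:\kappa$.

Put $\phi(v)=v-\kappa_\lambda h(v)$ and $u(v)=E_v\sum_{k<\tau^*}\phi(v_k)$. Then $u$ is bounded and $\int u\,d\mu=0$, so $u-\mathcal Pu=\phi$. In an upper phase, the transition law of $v_k=|y_k|$ is within $O(\sigma^{1/6})$ of $\mathcal P$ in total variation. Write

$$\phi(v_k)=[u(v_k)-u(v_{k+1})]+[u(v_{k+1})-\mathcal Pu(v_k)],$$

multiply by $\mathrm{sgn}\,y_k$, and sum over the upper phases. The first bracket telescopes to $O(\nu)$. The second gives a martingale, up to negligible errors, with conditional variances

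$$\mathcal Pu^2-(\mathcal Pu)^2=(\mathcal Pu^2-u^2)+O(v_k).$$

Telescoping again, its total variance is $O(E\nu+E\sum|y_k|)$. This is $o(L^2)$, because $Z<1$ at almost every time. Doob's inequality and $EK_{Tn}=O(L)$ now give Eq. (12).

In case II, the map $z\mapsto\ln f(e^z)$ is nondecreasing and 1-Lipschitz. Free orbits thus keep their order, and negligible errors stay negligible. Call $k\in[i,j]$ *active* if $S_k\ge S_i+r_{ik}-\Lambda$. At other times, every free orbit started at time $i$ is below $Me^{-\Lambda}$. We may assume, for all $i\le j$, that

$$\#\{\text{active times in }[i,j]\}\le\Lambda^8(1+r_{ij}). \tag{14}$$

Otherwise, after some time $l$, the walk visits $[S_l-2\Lambda,\infty)$ at least $\Lambda^8$ times without exceeding $S_l+2\Lambda$. After any such visit, pause and wait $\Lambda^6$ steps. By the restart rule and the central limit theorem, the walk then exceeds that level with probability at least $1/3$. There is room for $\Lambda$ such trials, and the probability that all fail is negligible.

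For two free orbits $v\le v'$, order preservation gives $\sum_k[h(v'_k)-h(v_k)]\le\ln(v'_i/v_i)$. The Cauchy-Schwarz inequality over the active times then yields

$$\sum_{k=i}^{j-1}(v'_k-v_k)\le C\big[\Lambda^8(1+r_{ij})\ln(v'_i/v_i)\big]^{1/2}+o(1). \tag{15}$$

Now start a free orbit at $v_i=M$. Cut the subsequent time into pieces separated by pauses. Each piece ends when $S$ has risen by $H=n^{1/4}$, or after $Tn$ steps. Let $V_l$ be the sum over piece $l$ of the orbit restarted from $M$, capped at $\Lambda^9H$. By Eq. (14), the cap has no effect before time $Tn$. By the restart rule, the $V_l$ may be taken independent and identically distributed.

By Eq. (10), the original orbit is at least $e^{-C\Lambda^2}$ at the start of each piece. By Eq. (15), its sum over the piece is then $V_l+O(\Lambda^5H^{1/2})$. If $m$ pieces are completed by time $j$, then $r_{ij}=mH+O(H+m\Lambda^2)$, and the moment bounds let us assume $m\le n^{3/10}$. Hoeffding's inequality bounds $|\sum_{l\le m}V_l-mEV_1|$ by $\Lambda^{10}H\sqrt m$ outside a negligible event. The pauses and the unfinished piece add $O(m\Lambda+\Lambda^9H)$. With $\kappa_{n,\lambda}=EV_1/H$, we conclude that

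$$\Big|\sum_{k=i}^{j-1}v_k-\kappa_{n,\lambda}\,r_{ij}\Big|\le n^{9/20}\qquad\text{for all }i\le j\le Tn. \tag{16}$$

To see that these constants converge, apply Eq. (16) to $[0,n]$ at two scales $n\le n'\le2n$. Since $P(r_{0n}\ge\sqrt n)\ge c$, we get $|\kappa_{n,\lambda}-\kappa_{n',\lambda}|\le Cn^{-1/20}$. Summing over dyadic scales gives $|\kappa_{n,\lambda}-\kappa_{n_0,\lambda}|\le Cn_0^{-1/20}$ for $n\ge n_0$. For fixed $n_0$, the orbit sum and $r_{0n_0}$ are continuous in $\lambda$, so $\limsup_{\lambda\to0}|\kappa_{n_0,\lambda}-\kappa_{n_0,0}|\le Cn_0^{-1/20}$. Hence $\kappa_{n,\lambda}$ has a finite limit $\kappa$, independent of $b$. It is positive by Eqs. (4) and (10).

In each upper phase, compare $|y|$ with the free orbit started from $M$ at the first time when $|y|\ge e^{-\Lambda}$. Equations (10), (15) and (16) give $\sum|y_k|=\kappa_{n,\lambda}\sum h(|y_k|)+O(n^{9/20})$ throughout the phase. Since $E\nu\le C$, Eq. (12) follows.

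In both cases, $\kappa$ is a property of the map without input. For the free orbit with $a=a_c$ and $v_0=M$,

$$\kappa=\lim_{m\to\infty}\frac{\sum_{k<m}v_k}{\max_{k\le m}S_k}\qquad\text{in probability}. \tag{17}$$

In case I this follows from Eq. (10) and the law of large numbers for the regeneration cycles. In case II it follows from Eq. (16).

It remains to find the signs. Equation (8) shows that the map averages its input with weights $e^{-S_k}$. The effective number of samples in this average is

$$Q_{ij}=\Big(\sum_{k=i+1}^je^{-S_k}\Big)^2\Big/\sum_{k=i+1}^je^{-2S_k}\ \ge1. \tag{18}$$

We prove that *$Q_{0n}$ converges in law to a finite variable $Q$, whose law does not depend on $b$, and is asymptotically independent of $w$.* For independent increments, the limiting shape of a walk near its minimum is Golosov's valley [11]. The argument below allows dependence. It uses a variant of the decomposition of a path into rises and falls of prescribed size [12].

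Set $\eta=n^{-\gamma/2}$ and $\delta=\eta^{1/5}$. Cut $w$ into pieces of two alternating kinds, separated by pauses.

- A *valley* ends when $w$ is $\delta$ above its minimum within the piece.
- A *return* ends when $w$ is $\delta+\eta$ below its value at the start of the piece.

Every piece is cut off at rescaled duration 3. By the restart rule, the pieces in the first $\lceil3\delta^{-3}\rceil$ pairs may be taken independent, and identically distributed within each kind. Let $\alpha_l$ be the start of valley $l$, let $d_l$ be the duration of the following return, and let $Q^{(l)}$ be the ratio (18) over valley $l$. Overshoots and pauses move $w$ by $o(\eta)$. So at each $\alpha_l\le3$, the path is within $o(\eta)$ of its running minimum.

By Eq. (5), a given pair has the following properties except with probability $O(\eta/\delta)$.

1. The valley lasts between $\delta^3$ and $\delta^{3/2}$.
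2. The valley dips at least $\eta$ below its starting value.
3. If the return falls by $\delta-\eta$ within time 2, it ends within a further time $\delta^{3/2}$.

For Brownian motion, the first fails with probability $O(e^{-c\delta^{-1/2}})$. Failure of the second requires reaching $\delta/2$ before $-2\eta$, which has probability $O(\eta/\delta)$. Failure of the third requires a descent by $4\eta$ to take longer than $\delta^{3/2}$, which has probability $O(\eta\delta^{-3/4})$. All the pairs therefore have these properties except with probability $O(\eta\delta^{-4})=O(\delta)$.

Fix $t\in[1,2]$. Except with probability $O(\delta^{1/2})$, the path stays more than $\eta$ above its running minimum on $[t-3\delta^{3/2},t+3\delta^{3/2}]$. This is because it enters the window at least $\delta^{1/2}$ above that minimum and fluctuates there on the scale $\delta^{3/4}$. Then no $\alpha_l$ lies in the window.

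Take the index $l$ with $\alpha_l\le t<\alpha_{l+1}$. By property 1, valley $l$ ends before $t$, and the event

$$A_l=\{\alpha_l\le t<\alpha_l+d_l\}$$

occurs. By properties 2 and 3, the rest of the path on $[0,t]$ lies at least $\eta/2$ above the bottom of that valley. Its relative weight in Eq. (18) is $O(ne^{-\eta\sqrt{Dn}/2})$, so $Q_{0,tn}-Q^{(l)}$ is negligible.

The events $A_l$ are disjoint, and *$A_l$ does not depend on valley $l$*. The selected ratio therefore has the law of $Q^{(1)}$, whatever the value of $t$. In the bounded Lipschitz distance between laws,

$$\mathrm{dist}(Q_{0n},Q_{0n'})\le C\delta^{1/2}=Cn^{-\gamma/20}\qquad(n\le n'\le2n). \tag{19}$$

This metric is complete on the laws on $[1,\infty)$. Dyadic summation and continuity in $\lambda$ at a fixed scale, exactly as for $\kappa$, give the limit $Q$.

The selected ratio is also independent of the path obtained by deleting that valley and the pauses. This path differs uniformly from $w$ by $o(1)$ in probability, which proves the asymptotic independence. The same holds jointly for the cells of any fixed grid in rescaled time, with independent copies of $Q$. Indeed, we may remove a pause from each cell, since the Brownian minimum almost surely avoids its endpoints.

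Attach to each cell the sign of $\sum B_ke^{-S_k}$ over that cell. Given the drive, these signs are independent, with means $\mathrm{erf}(\bar R\sqrt{Q_{ij}/2})$. Here $\bar R$ is the average of $R$ with weights $e^{-S_k}$. It converges to $R(t_*)$, where $t_*$ minimizes $W$ in the cell. In the limit, given $W$, the signs are therefore independent with means $\Phi(R(t_*))$, where

$$\Phi(R)=E\,\mathrm{erf}\big(R\sqrt{Q/2}\big). \tag{20}$$

Only finitely many excursions of $Z$ from 0 reach 1 before time $T$. For a fine grid, with probability close to one, each starts in its own cell $[t_1,t_2]$ and outlasts it, and $Z<1/4$ on that cell. The excursion then starts at $t_*$, and almost surely $Z(t_1)<W(t_1)-W(t_*)$. Consequently the first and last terms on the right of Eq. (8) are smaller than $\sigma e^{-m_{ij}}$ by a power of $\sigma$. The Gaussian term exceeds $\sigma e^{-m_{ij}-\Lambda}$ in modulus with probability tending to one. So the excursion takes the sign of its cell, and keeps it while $Z>0$.

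Refining the grid and using Eqs. (11) and (12) gives the scaling limit. Let $X$ be obtained from $Z$ by giving its excursions independent signs, with mean $\Phi(R(t))$ for an excursion starting at $t$. An initial excursion keeps the sign of $y_0$. For constant $R$, this is skew Brownian motion [13], with reflection at $\pm1$. *For deterministic $y_0$ of fixed sign with $\zeta_0^+/L\to Z(0)$,*

$$\frac1{\kappa L}\sum_{k\le nt}y_k\ \Longrightarrow\ Y(t)=\int_0^t\mathrm{sgn}(X)\,d\ell^1 \tag{21}$$

*in law, uniformly on bounded time intervals, and the means converge.*

We can now compute the response. The stationary process $Z$ is reversible, with density $2be^{2bz}/(e^{2b}-1)$. Also, $\ell^1$ is the limit of $(2\epsilon)^{-1}\int\mathbf 1\{Z>1-\epsilon\}\,dt$. Its mean rate is thus $J(b)=b/(1-e^{-2b})$, with $J(0)=1/2$. By time reversal, the age of the excursion at a time sampled by $d\ell^1$ is distributed as the passage time $\Theta$ of $Z$ from 1 to 0. For the limit process started in the remote past,

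$$\frac{d}{dt}EY(t)=J(b)\,E\,\Phi\big(R(t-\Theta)\big). \tag{22}$$

Solving $\frac12F''+bF'=sF$ with $F(0)=1$ and $F'(1)=0$ gives

$$Ee^{-s\Theta}=\frac{e^{-b}}{\cosh\Gamma-(b/\Gamma)\sinh\Gamma},\qquad\Gamma=\sqrt{b^2+2s}. \tag{23}$$

On average, the map thus applies the nonlinearity $\Phi$ and then a linear filter. At $b=0$, the filter has mean delay $L^2/D$ iterations. Its transfer function at angular frequency $\Omega$ per iteration is $1/\cosh\sqrt{2i\Omega L^2/D}$. This identifies the frequency cutoff suggested in Ref. [3].

For constant $R$, the long-time limit may also be taken before $\sigma\to0$. Let $\langle y\rangle$ be any limit point of $m^{-1}\sum_{k\le m}Ey_k$, and cut time into windows of length $Tn$. The state at the start of a window is independent of the later noise, and in case I also of the later drive. Equations (11) and (12) therefore apply in each window.

The solutions of Eq. (11) are ordered, so they all coincide once the solution started from 1 reaches 0. Until then, their $\ell^1$ is at most that of this solution, whose mean is finite. After that time, the argument for the signs does not involve the initial state. Hence, uniformly over the windows,

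$$\limsup_{\sigma\to0}\Big|\frac1{\kappa L}E\sum_{\text{window}}y_k-TJ(b)\Phi(R)\Big|\le C,$$

with $C$ independent of $T$. Dividing by $T$ and letting $T\to\infty$, we obtain the stationary law

$$\boxed{\ \langle y\rangle=\frac{\kappa D}{\ln(1/\sigma)}\left[\frac{b}{1-e^{-2b}}\;E\,\mathrm{erf}\Big(R\sqrt{Q/2}\Big)+o(1)\right].\ } \tag{24}$$

No parameter is fitted. The constant $\kappa$ is fixed by the free map, and $D$ and the law of $Q$ by the drive alone. The prefactor $\tau$ of Eq. (1) is $\kappa D/2$. For $f(y)=ye^{-|y|}$, Eq. (12) is immediate with $\kappa=1$, and neither case I nor case II is needed.

Since $1\le Q<\infty$, every admissible drive satisfies

$$\mathrm{erf}(R/\sqrt2)\le\Phi(R)<1\qquad(R>0). \tag{25}$$

The hyperbolic tangent in Eq. (1) tends to zero as $D\to\infty$ at fixed $R$, so it can underestimate $\Phi$ by an arbitrarily large factor. Moreover, it is not the exact law for any drive. We have $1-\Phi(R)\le e^{-R^2/2}$, whereas $1-\tanh(\pi R/\sqrt D)\ge e^{-2\pi R/\sqrt D}$.

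The hyperbolic tangent is recovered for weak driving. Let $\Phi_\epsilon$ correspond to the drive $\epsilon\xi$, whose diffusion constant is $\epsilon^2D$, and take $\lambda=0$. Choose $n_\epsilon$ so that $\epsilon n_\epsilon^{1/2-3\gamma/4}\approx1$. For $n\ge n_\epsilon$ we have $\epsilon\eta\sqrt n\ge cn^{\gamma/4}$, so Eq. (19) holds uniformly with the weights $e^{-\epsilon S_k}$. Up to $o(1)$, we may thus compute $\Phi_\epsilon(\epsilon R)$ at $n=n_\epsilon$. There Eq. (5) approximates $\epsilon S$ by Brownian motion within $O(n_\epsilon^{-\gamma/4})$. It follows that $\Phi_\epsilon(\epsilon R)=E\,\mathrm{sgn}\,U_t+o(1)$, where

$$U_t=\int_0^te^{W(t)-W(s)}\big(\rho\,ds+dW'(s)\big),\qquad\rho=R/\sqrt D,\qquad t=\epsilon^2Dn_\epsilon\to\infty,$$

and $W'$ is an independent Brownian motion.

By Itô's formula, $V=\mathrm{arsinh}\,U$ is a diffusion with unit variance and drift $\rho/\cosh V$. Rosenkrantz's theorem [14] states that such a diffusion with integrable drift rescales to skew Brownian motion, whose mean sign is the hyperbolic tangent of the integral of the drift. Here that integral is $\pi\rho$, so

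$$\lim_{\epsilon\to0}\Phi_\epsilon(\epsilon R)=\tanh(\pi R/\sqrt D). \tag{26}$$

Finally, consider the detector of Ref. [3], which reads a bit of duration $N=Tn$ from the sign of $\sum_{k\le N}y_k$. Take $b=0$ and a constant $R>0$, and write $\Phi=\Phi(R)$. By Eq. (21), every limit point of the error probability $P_b$ lies between $P(Y(T)<0)$ and $P(Y(T)\le0)$.

For $\varphi$ near $\pi/4$, define $\chi\in(0,\pi/4)$, $\theta$ and two positive functions on $[0,1]$ by

$$\sin2\chi=\Phi\sin2\varphi,\qquad\theta=-\chi\tan\varphi,\qquad F_\pm(z)=\frac{\cos(\chi(1-z)\mp\varphi)}{\cos(\chi\mp\varphi)}.$$

They satisfy $F_\pm''=-\chi^2F_\pm$ and $F_\pm(0)=1$, together with

$$F_\pm'(1)=\pm\theta F_\pm(1),\qquad(1+\Phi)F_+'(0)+(1-\Phi)F_-'(0)=0.$$

These two conditions cancel the local time terms in Itô's formula. Since $\ell^1(T)$ has all exponential moments, $F_{\mathrm{sgn}X}(Z)\,e^{\theta Y+\chi^2t/2}$ is a martingale. Thus $Ee^{\theta Y(T)}$ lies between constant multiples of $e^{-\chi^2T/2}$.

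As a function of $\theta$, the exponent $-\chi^2/2$ is smooth. It has a nondegenerate minimum at $\varphi=\pi/4$, where $\chi=\frac12\arcsin\Phi$ and $\theta<0$. Chernoff's inequality at this point bounds $P(Y(T)\le0)$ from above. Under exponential tilting at a slightly smaller $\theta$, the ratio $Y(T)/T$ concentrates at a slightly negative value, which gives the matching lower bound for $P(Y(T)<0)$. Letting first $\sigma\to0$ and then $T=DN/L^2\to\infty$, we find

$$\ln P_b=-\frac{DN}{8\ln^2(1/\sigma)}\Big[\arcsin^2\Phi(R)+o(1)\Big]. \tag{27}$$

This replaces the Gaussian estimate of Ref. [3]. As $R\to\infty$, the exponent per iteration saturates at $\pi^2D/(32L^2)$.

These results have limits. They concern fixed $R$ and give the leading order in $1/L$, whereas Ref. [5] also obtains corrections for its particular map. Correlated driving of a general non-monotone $f$ is covered only if the output $y$ is replaced by $\mathrm{sgn}(y)h(|y|)$ and $\kappa$ by 1. Whether the particular logistic parameter 3.75 used in Ref. [3] satisfies the mixing assumption is not decided here.

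In conclusion, the small-noise response of an on-off intermittent map factors into a burst amplitude, a burst rate and a mean sign. The sign is set by a weighted average of the input near a deep minimum of the accumulated transverse growth. That average always contains at least one effective sample, which makes supersensitivity robust for every admissible drive.
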